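\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\A{\mathcal A}\def\N{\mathcal N}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Ergodicity and normal diffusion for random wind-tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar wind-tree models whose unit cells are independent and identically distributed, each containing finitely many disjoint squares. We show that the law of a cell can be changed by an arbitrarily small amount in total variation so that, in almost every direction, the billiard flow is almost surely ergodic and the rescaled trajectory converges to a nondegenerate Brownian motion. The density is fixed; the squares are not all of the same size. These tables are almost surely not minimal.
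\end{abstract}
\maketitle

\section{Introduction}
The wind-tree model was devised by P.~and T.~Ehrenfest \cite{EhEh} as a test of Boltzmann's statistical mechanics. A point particle bounces among parallel squares scattered at random in the plane. Two questions have accompanied the model since then: is the motion ergodic, and is it diffusive? Flat obstacles produce no exponential instability, so the usual dynamical explanation of diffusion is absent. Kinetic theory and simulations nevertheless predict normal diffusion when the squares do not overlap \cite{HaCo,DeCo}.

Most rigorous results concern tables which are not random. In almost every direction the periodic table is recurrent \cite{AvHu}, but it is not ergodic \cite{FrUl} and its diffusion exponent is $2/3$ \cite{DeHuLe}. M\'alaga Sabogal and Troubetzkoy proved that a Baire generic table is minimal \cite{MT1}, ergodic \cite{MT2} and uniquely ergodic \cite{MT3} in almost every direction; see also \cite{Tr}. Their tables contain infinitely many almost closed rings of trees around the origin, and as they point out, the result of \cite{MT1} gives no information on almost every table. See \cite[Section 1.2]{DeHuVa} for the random case.

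For random tables, the limit theorems we know of require the trees to shrink. Gallavotti \cite{Ga} derived the linear Boltzmann equation in the Boltzmann--Grad limit. Lutsko and T\'oth \cite{LuTo} obtained Brownian motion in dimension three, for cubes of side $r\to0$ and times $o(r^{-2})$.

In this article we prove both ergodicity and convergence to Brownian motion for fixed random tables with independent, identically distributed cells. To our knowledge neither property was known for any such planar table. We start from an arbitrary law for one cell, for instance that of a uniformly placed square, and with small probability we replace the content of the cell by a thicket of many small squares. The proof needs thickets of unbounded fineness. The problem for squares of a single size is not solved here.

The method is approximation, in the tradition of \cite{AnKa,KaZe,MT1}, but the approximating systems are not finite billiards. They are infinite tables in which the finest thickets have been replaced by their Boltzmann--Grad limit, a Markovian ``fog''. Such an approximation only controls a bounded time interval. The main step, Proposition \ref{p:main}, shows that if a positive density of fog is kept, however small, then the rest of the fog can be turned into trees with an error which is small at \emph{all} large times. Its proof finds a reversible random walk inside the billiard, and uses the absence of saddle connections to show that this walk is well connected.

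The results are stated in Section \ref{s:res}, and Section \ref{s:not} introduces the fog and the random walk. Sections \ref{s:erg}, \ref{s:clt} and \ref{s:min} prove the three parts of the main theorem. Section \ref{s:gen} discusses extensions. Appendix \ref{s:app} proves the form of the Boltzmann--Grad limit that we use.

\section{Statements of Results}\label{s:res}
A \emph{grove} is a finite, possibly empty, family of pairwise disjoint closed squares in $(0,1)^2$ with horizontal and vertical sides. The squares are the \emph{trees}. Let $\A$ be the Borel space of groves. A configuration $\omega\in\A^{\Z^2}$ places the grove $\omega_z$ in the \emph{cell} $C_z=z+[0,1]^2$. The table $B^\omega$ is the complement of the interiors of the trees. For a probability measure $m$ on $\A$ put $\PP_m=m^{\otimes\Z^2}$.

For $\theta\in(0,\pi/2)$ let $V=\{(\pm\cos\theta,\pm\sin\theta)\}$. The billiard flow in direction $\theta$ acts on $B^\omega\times V$ and preserves area times counting measure. Orbits stop at corners. As in \cite{MT1}, the flow is \emph{minimal} if every two-sided orbit, continued as far as possible, is dense.

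Let $X_t$ be the position at time $t$. Let $P^\omega$ be the law of the trajectory started uniformly in $(B^\omega\cap C_0)\times V$, and let $a(\omega)>0$ be the area of $B^\omega\cap C_0$. The \emph{equilibrium law} of table and trajectory is
$$\bP_m=\frac{a(\omega)}{\EE_m a}\,\PP_m(d\omega)\,P^\omega.$$
We write $X^{(t)}(s)=(X_{st}-X_0)/\sqrt t$ for $0\le s\le1$, and $W_D$ for Brownian motion with covariance matrix $D$.

Take a Poisson process of intensity $N$ in $(0,1)^2$ and center a square of side $1/N$ at each point. Discard every square which meets another one or the boundary of the cell. The resulting grove is a \emph{thicket of order $N$}, and $\tau_N$ denotes its law. Its expected total perimeter is at most $4$.

\begin{theorem}\label{t1}
Let $\mu$ be a probability measure on $\A$ with a finite expected number of trees. Let $p_1,p_2,\ldots>0$ have sum $p\le1$. If $N_1<N_2<\cdots$ increases sufficiently fast, then the law
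$$m=(1-p)\mu+\sum_{j\ge1}p_j\tau_{N_j}$$
has the following properties for almost every $\theta$.
\begin{enumerate}[i)]
\item For $\PP_m$-almost every $\omega$ the flow is conservative and ergodic.
\item There is a deterministic positive definite matrix $D=D(\theta)$ such that, as $t\to\infty$,
$$t^{-1}\bE_m|X_t-X_0|^2\to\tr D,$$
and for every bounded continuous $F$ on $C([0,1],\R^2)$,
$$E^\omega F(X^{(t)})\to EF(W_D)\quad\text{in $\PP_m$-probability.}$$
\item For $\PP_m$-almost every $\omega$ the flow is not minimal.
\end{enumerate}
\end{theorem}

``Sufficiently fast'' means that each $N_j$ exceeds a bound depending on $\mu$, $(p_i)$ and $N_1,\dots,N_{j-1}$. The law $m$ does not depend on $\theta$ or $t$. One may take for $\mu$ the uniform law on the one-tree cells of \cite{MT1}. One may also take a Dirac mass: arbitrarily rare defects then make the periodic table ergodic and change its diffusion exponent from $2/3$ to $1/2$.

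Hopf's ratio ergodic theorem turns part i) into the ergodic hypothesis.

\begin{corollary}
For these tables and directions almost every orbit is dense. The ratio of the times it spends in two given sets of finite positive measure tends to the ratio of their measures.
\end{corollary}

Almost sure ergodicity is also the typical behavior among all laws.

\begin{theorem}\label{t2}
In the space of probability measures on $\A$ with the total variation distance, the laws which satisfy i) for almost every $\theta$ form a dense $G_\delta$ set.
\end{theorem}

\section{Notations and preparatory remarks}\label{s:not}

\subsection{Fog}
We add to $\A$ a symbol $*$, called \emph{fog}. A fog cell contains no tree. While the particle is inside it, the horizontal component of the velocity changes sign at rate $\cos\theta$ and the vertical one at rate $\sin\theta$. We call these changes \emph{flips}. The words \emph{billiard orbit} always refer to the motion without flips.

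The motion is now a Markov process which preserves the same measure as before. Let $Q^\omega$ be the corresponding $\sigma$-finite stationary measure on two-sided paths. It is invariant under time reversal, because the rates do not depend on the signs of the velocity. Hence under $\bP_m$ the process is stationary and invariant under time reversal, modulo translations by $\Z^2$. Anything true for $Q^\omega$-almost every path is also almost surely true from almost every starting point on a horizontal or vertical segment.

The \emph{marked points} are the corners of trees and the points of $\Z^2$. Call $\theta$ \emph{regular} for $\omega$ if in none of the polygons $B^\omega\cap[-n,n]^2$ does a billiard orbit with velocities in $V$ join two marked points, equal or not. For each $\omega$ all but countably many directions are regular. We only use countably many laws at a time, so by Fubini's theorem we may assume that $\theta$ is almost surely regular for all of them. In a rational polygon, in a direction without saddle connections, every infinite half orbit is dense (\cite{Ke}, \cite[Theorem 1.8]{MaTa}). Thus
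\begin{equation}\label{e:keane}
\text{every infinite billiard half orbit in $B^\omega$ is unbounded.}
\end{equation}

A finite path is \emph{admissible} if it avoids the marked points, obeys the reflection law, and makes finitely many flips, all in the interiors of fog cells. The process follows an admissible path to any given accuracy with positive probability, and this remains true for nearby starting points. Over a connected open set covered by fog cells, any two unmarked phase points are joined by an admissible zigzag.

The next lemma is proved in the Appendix.

\begin{lemma}\label{l:BG}
Let $\theta$ be regular for $\omega$, let $S$ be a set of fog cells and let $T<\infty$. Form $\omega'$ by replacing the cells of $S$ by independent thickets of orders at least $N$. Launch two particles, independently given the configuration. Their starting law is either uniform on the phase space over $C_0$, or a fixed absolutely continuous law over finitely many horizontal and vertical segments, lying on the grid or in fog cells outside $S$.

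As $N\to\infty$, the joint law of the two paths on $[-T,T]$ in $\omega'$, averaged over the thickets, converges in total variation to their law in $\omega$. The convergence is uniform in the choice of the orders.
\end{lemma}

Expanding the square, we obtain for each of these starting laws
\begin{equation}\label{e:L2}
\sup_{|F|\le1}\EE\big|E^{\omega'}F-E^\omega F\big|^2\to0 ,
\end{equation}
where $F$ ranges over functions of one path on $[-T,T]$ and $\EE$ averages over the thickets.

A law on $\A\cup\{*\}$ is \emph{foggy} if $*$ has positive mass and the expected number of trees is finite. The law of Theorem \ref{t1} will be approximated by the foggy laws
$$m_j=(1-p)\mu+\sum_{i\le j}p_i\tau_{N_i}+\Big(\sum_{i>j}p_i\Big)\delta_*,\qquad j\ge0 .$$
Note that $m$ is obtained from $m_{j-1}$ by replacing all the fog by thickets of orders at least $N_j$.

To pass from $m_{j-1}$ to $m_j$ we study families of foggy laws
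\begin{equation}\label{e:family}
m^N=\mu'+b\,\tau_N+q\,\delta_*,\qquad N\le\infty,\quad\tau_\infty:=\delta_* ,
\end{equation}
where $\mu'$ is a measure on $\A$, $b\ge0$ and $q>0$. A single foggy law is the case $b=0$. We realize the configurations $\omega^N$ on one product space with probability $\PP$. Each cell independently chooses one of the three terms, and also carries independent thickets of all orders. Cells which choose the last term are \emph{hubs}, and $H\subset\Z^2$ is the set of hubs. We write $\EE_0=\EE[\,\cdot\mid0\in H]$. Constants $C,c>0$ may depend on $\theta$ and on the family, but not on $N$.

\subsection{U-turns}
In each fog cell let $I$ be the vertical segment of length $\frac18\sin\theta$ centered at the center of the cell. Put $v_0=(\cos\theta,\sin\theta)$. A \emph{U-turn} is a piece of path which leaves $I$ with velocity $v_0$, makes exactly one flip of each kind, and is back on $I$ after a time $u\in[\frac18,\frac14]$. It stays in the cell, to the right of $I$, and ends with velocity $-v_0$. Distinct U-turns do not overlap, and the time reversal of a U-turn is a U-turn.

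The horizontal flip occurs at time $u/2$. If the vertical one occurs at time $s$, the height changes from $y$ to $y'=y+(2s-u)\sin\theta$. Every $y'\in I$ is attained, and the density of $(u,y')$ is
$$\tfrac14\cos\theta\;e^{-(\cos\theta+\sin\theta)u},$$
which depends neither on $y$ nor on $y'$. So the process regenerates: given the path up to the beginning of a U-turn and given its duration, the endpoint is uniform on $I$.

Consequently the hubs in which the successive U-turns take place form a Markov chain; U-turns in other fog cells are ignored. Let $c^N(g,g')$, $g,g'\in H$, be its transition probabilities in $\omega^N$. Under $Q^\omega$, U-turns have the same frequency $\gamma>0$ in every fog cell. Thus $\gamma c^N(g,g')$ is the frequency of transitions from $g$ to $g'$, and time reversal gives
$$c^N(g,g')=c^N(g',g).$$
For a box $\Lambda$, let $c^N_\Lambda(g,g')\le c^N(g,g')$ be the probability of making this transition without leaving $\Lambda$.

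\begin{lemma}\label{l:tail}
Start either from equilibrium, or from the end of a U-turn in $C_0$ given $0\in H$. Almost surely a new U-turn is completed in a hub. The probability, averaged over configurations, of first traveling to distance $R$ is at most $Ce^{-cR}$.
\end{lemma}

\begin{proof}
When the particle first reaches the line $x=k$, $k\ge2$, the cells to the right of this line are independent of its past. With probability $q^3$ the cell it enters and its two vertical neighbors are hubs. In that case it makes a U-turn before leaving these three cells with probability bounded below, by compactness of the set of entry points. Iterating, and treating the other three directions in the same way, gives the bound.

It remains to see that paths are almost surely unbounded. Let $w(x)$ be the probability of staying forever in a given box from the phase point $x$. The martingale $w(x_t)1_{\{\text{no exit by }t\}}$ converges to the indicator of staying. Integrating its square against the invariant measure gives $\int w\le\int w^2$, so $w\in\{0,1\}$ almost everywhere. But $w<1$ almost everywhere by \eqref{e:keane}, since with positive probability no flip occurs before the billiard orbit leaves the box.
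\end{proof}

By Lemma \ref{l:tail} and \eqref{e:L2}, $c^N\to c^\infty$ and $c^N_\Lambda\to c^\infty_\Lambda$ entrywise in probability, and
\begin{equation}\label{e:cconv}
\EE_0\sum_g(1+|g|^2)\,\big|c^N(0,g)-c^\infty(0,g)\big|\to0 .
\end{equation}

\subsection{Connectivity}
The fog may be very sparse, and we know almost nothing about the billiard between fog cells. The following lemma only uses the regularity of $\theta$. Put $\Lambda=[-\ell,2\ell]^2$ and $\Lambda'=[-2\ell,3\ell]^2$.

\begin{lemma}\label{l:conn}
For a foggy law the following holds with probability tending to $1$ as the integer $\ell$ tends to infinity. From every phase point over the interior of $\Lambda$ whose billiard orbit meets no marked point before leaving $\Lambda'$, an admissible path inside $\Lambda'$ leads to every fog cell of $\Lambda$.
\end{lemma}

\begin{proof}
We first show that with probability tending to $1$, every billiard segment from $\partial\Lambda'$ to $\Lambda$ without marked points meets the interior of a fog cell. We may generate the configuration by planting independent groves in all cells, and then turning each cell into fog with some probability $q'>0$. A segment which avoids the fog is a billiard segment of the fully planted table.

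Let $M$ be the number of marked points of that table in $\Lambda'$; then $\EE M\le C\ell^2$. Follow each inward phase point on $\partial\Lambda'$ until it meets $\partial\Lambda'$ again, or $\Lambda$, or a marked point. By invertibility at most $4M$ of these orbits end at a marked point. They cut the inward phase points into at most $CM$ intervals, and the orbits from one interval stay parallel and visit the same cells. An orbit which reaches $\Lambda$ crosses at least $\ell$ distinct cells. Hence the probability of failure is at most $C\ell^2(1-q')^\ell$.

Assume there is no failure. Call two fog cells of $\Lambda'$ equivalent if an admissible path in the interior of $\Lambda'$ joins their interiors. Fix $v\in V$, and let $O$ be the interior of $\Lambda$ minus the trees and the marked points. For $x\in O$ consider the maximal billiard segment through $(x,v)$ which stays in the interior of $\Lambda'$ and contains no marked point. By \eqref{e:keane} it is finite. By regularity at most one of its ends is a marked point, so it joins $x$ to $\partial\Lambda'$ and crosses a fog cell.

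All the fog cells crossed by this segment are equivalent. Their class is a locally constant function of $x$. The trees are disjoint, so $O$ is connected and the class is constant. Taking $x$ inside the fog cells of $\Lambda$ shows that they all belong to this class.
\end{proof}

On this event any two hubs of $\Lambda$ are joined by a chain of hubs along which $c_{\Lambda'}>0$. Indeed, with positive probability a U-turn in the first is followed by one in the second before the path leaves $\Lambda'$, and we list the U-turns in between.

\begin{corollary}\label{c:rec}
For each $N\le\infty$ the chain $c^N$ is almost surely irreducible and recurrent.
\end{corollary}

\begin{proof}
Irreducibility follows by letting $\ell\to\infty$. The finitely supported functions $u_R(g)=(1-\log(1+|g|)/\log R)_+$ tend to $1$ and satisfy $\sum_g(u_R(g+w)-u_R(g))^2\le C|w|^2/\log R$. By Lemma \ref{l:tail} the expectation of $\sum c^N(g,g')(u_R(g)-u_R(g'))^2$ tends to zero. Along a subsequence this energy tends to zero almost surely, and the Dirichlet principle gives recurrence.
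\end{proof}

So almost every path is cut into infinitely many \emph{cycles} by its U-turns in any given hub. If we forget the shapes of the U-turns and keep their durations, these cycles are independent and identically distributed given the configuration. Their law does not depend on the starting point.

\section{Proof of ergodicity in Theorems \ref{t1} and \ref{t2}}\label{s:erg}

\begin{proof}
Let $\Sigma_n$ be the set of phase points over the grid lines in $[-n,n]^2$, and let $\lambda_n$ be the normalized flux measure on it. Start at $x_0$ with law $\lambda_n$, and let $x_1,x_2,\dots$ be the successive visits to $\Sigma_n$. Let $\varphi$ run through a countable dense set of continuous functions on $\Sigma_n$ with $|\varphi|\le\frac12$. Put
$$Y_{K,T}=\Big|\frac1K\sum_{k=1}^K\varphi(x_k)-\lambda_n(\varphi)\Big|$$
if the $K$th visit occurs before time $T$, and $Y_{K,T}=1$ otherwise. For a law $m'$ define
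$$e_{n,\varphi}(m')=\inf_{K,T}\int_0^{\pi/2}\EE_{m'}E^\omega_{\lambda_n}Y_{K,T}\,d\theta .$$

A law without fog satisfies i) for almost every $\theta$ if and only if all these numbers vanish. Necessity is the ergodic theorem for the first return maps. Conversely, $E^\omega_{\lambda_n}Y_{K,T}$ bounds the measure of the points which never return, so the return map is defined almost everywhere. It also bounds the $L^1$ distance from $\lambda_n(\varphi)$ to the conditional expectation of $\varphi$ on the invariant sets. So the return map to every $\Sigma_n$ is ergodic. By \eqref{e:keane} almost every orbit meets some $\Sigma_n$, and hence the flow is conservative and ergodic.

For a foggy law the numbers $e_{n,\varphi}$ vanish. Indeed, a cycle meets $\Sigma_n$ with positive probability, because almost every path is made of cycles. Thus $(x_k)$ is an infinite stationary sequence. The limit of its Birkhoff averages is a tail function of the cycles. It is therefore a constant which does not depend on $x_0$, and this constant must be $\lambda_n(\varphi)$.

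Fix a foggy law, a pair $(n,\varphi)$ and $\delta>0$, and choose $K,T$ for which the integral is less than $\delta$. By Lemma \ref{l:BG} and dominated convergence, it is still less than $\delta$ when all the fog is replaced by thickets of sufficiently high orders. Apply this to $m_{j-1}$, to the first $j$ pairs $(n,\varphi)$ and to $\delta=1/j$. We get a lower bound on $N_j$, and these bounds ensure that all $e_{n,\varphi}(m)$ vanish. This proves Theorem \ref{t1}.i).

For fixed $K$ and $T$ only finitely many cells are involved, so the integral is continuous in total variation. Hence $e_{n,\varphi}$ is upper semicontinuous, and the common zero set is a $G_\delta$. It is dense by Theorem \ref{t1}.i), since $p$ is arbitrary and laws with a bounded number of trees are dense. This proves Theorem \ref{t2}.
\end{proof}

\section{Proof of normal diffusion}\label{s:clt}
Fix a convergence determining sequence of Lipschitz functions $F_k$ on $C([0,1],\R^2)$ with $|F_k|\le1$, and put
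\begin{align*}
\Delta(m',t,D)={}&\big|t^{-1}\bE_{m'}|X_t-X_0|^2-\tr D\big|\\
&+\sum_k2^{-k}\,\EE_{m'}\big|E^\omega F_k(X^{(t)})-EF_k(W_D)\big| .
\end{align*}
Part ii) of Theorem \ref{t1} is equivalent to $\Delta(m,t,D)\to0$.

\begin{proposition}\label{p:main}
To each foggy law $m'$ and almost every $\theta$ one can assign a positive definite matrix $D(m')$ so that, for every family \eqref{e:family} and almost every $\theta$,
$$\lim_{N\to\infty}D(m^N)=D(m^\infty),\qquad\lim_{N,t\to\infty}\Delta\big(m^N,t,D(m^\infty)\big)=0 .$$
In the second limit there is no relation between $N$ and $t$, and $N=\infty$ is allowed.
\end{proposition}

For one reversible walk the martingale method below is that of \cite{KiVa,DFGW}. The work lies in making it uniform in $N$.

\subsection{Good sites}\label{ss:good}
We use a block construction of the kind familiar in percolation \cite{AnPi}. Call $z\in\Z^2$ \emph{good} for $N$ if
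\begin{enumerate}[(a)]
\item the square $\ell z+[0,\ell]^2$ contains a hub;
\item the conclusion of Lemma \ref{l:conn} holds for $\omega^\infty$ in the boxes $\ell z+\Lambda$, $\ell z+\Lambda'$;
\item any two hubs of $\ell z+\Lambda$ are joined by a chain along which $c^N_{\ell z+\Lambda'}>\eta$.
\end{enumerate}
This depends only on the cells of $\ell z+\Lambda'$, so the range of dependence between sites is bounded independently of $\ell$. Choose $\ell$ large and then $\eta>0$ small, with $\eta$ not an atom of any $c^\infty_{\Lambda'}(g,g')$. For $N=\infty$ the probability that a site is bad is then as small as we like. The state of each site converges in probability as $N\to\infty$, so the same holds for all large $N$. From now on $N$ is large.

Take the clusters of bad sites, diagonal neighbors included, and add to each the finite components of its complement. The maximal sets so obtained are the \emph{holes}. By the Peierls argument, the diameter of the hole containing a given site has an exponential tail, uniformly in $N$. The sites outside a hole which touch it form its \emph{rim}. The rim surrounds the hole, is connected \cite{Ti}, and consists of good sites lying in no hole.

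If $z$ is in no hole, let $h_N(z)$ be the lexicographically first hub of $\ell z+[0,\ell]^2$. Otherwise let $h_N(z)=h_N(z')$, where $z'$ is the first site of the rim of its hole. We have two properties.
\begin{itemize}
\item $\PP(h_N(z)\ne h_\infty(z))\to0$, because up to probability $Ce^{-cr}$ the hole of $z$ is determined by the sites within distance $r$.
\item For the basis vectors $e_1,e_2$, the hubs $h_N(0)$ and $h_N(e_i)$ are joined by a simple chain with $c^N>\eta$ inside a disc $\{|g|\le R\}$, where $R$ is an integer with $\PP(R\ge r)\le Ce^{-cr}$. If there is a hole, one follows its rim.
\end{itemize}

\subsection{Continuity of the diffusion matrix}
All functions of hubs below are random and commute with translations by $\Z^2$, unless we say otherwise. A \emph{cocycle} is a function on $H\times H$ with $\Phi(g,g')+\Phi(g',g'')=\Phi(g,g'')$. Examples are $\nabla f(g,g')=f(g')-f(g)$ and $L_\xi(g,g')=\xi\cdot(g'-g)$, $\xi\in\R^2$. Define a seminorm and a symmetric matrix by
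$$\|\Phi\|_{(N)}^2=\EE_0\sum_gc^N(0,g)|\Phi(0,g)|^2,\qquad
\xi\cdot A^N\xi=\inf_{f\text{ bounded}}\|L_\xi+\nabla f\|^2_{(N)} .$$
By Jensen's inequality it is enough to use $f$ depending only on $\omega^N$ and $H$.

\begin{lemma}\label{l:A}
$A^\infty$ is positive definite, and $A^N\to A^\infty$.
\end{lemma}

\begin{proof}
Testing with a fixed $f$ and using \eqref{e:cconv} gives $\limsup\xi\cdot A^N\xi\le\xi\cdot A^\infty\xi$. The lower bound takes three steps.

\emph{Step 1: the slope is controlled by the energy.} For a cocycle $\Phi$ put $U_i^N(\Phi)=\Phi(h_N(0),h_N(e_i))$. The Cauchy--Schwarz inequality along the chain gives
$$|U^N_i(\Phi)|^2\le CR^2\sum_{|g|\le R}\sum_{g'}c^N(g,g')\Phi(g,g')^2 .$$
We split according to the value of $R$ and apply H\"older's inequality:
\begin{equation}\label{e:slope}
\EE|U^N_i(\Phi)|^{3/2}\le C\sum_r\big(r^4\|\Phi\|_{(N)}^2\big)^{3/4}\,\PP(R=r)^{1/4}\le C\|\Phi\|_{(N)}^{3/2}.
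\end{equation}
For bounded $f$, invariance under $\ell\Z^2$ gives $\EE U^N_i(L_\xi+\nabla f)=\ell\xi_i$. In particular $A^\infty$ is positive definite.

\emph{Step 2: passage to the limit.} Choose $\Phi_N=L_\xi+\nabla f_N$, with $f_N$ bounded, such that along a subsequence $\|\Phi_N\|^2_{(N)}\to\alpha:=\liminf\xi\cdot A^N\xi$. Thin the subsequence so that almost surely $c^N\to c^\infty$ entrywise and each $h_N(z)$ is eventually equal to $h_\infty(z)$. By \eqref{e:slope} the triples
$$\Big(\sqrt{c^N(0,\cdot)}\,\Phi_N(0,\cdot),\ U_1^N(\Phi_N),\ U_2^N(\Phi_N)\Big)$$
are bounded in the reflexive space $L^2\times L^{3/2}\times L^{3/2}$. By Mazur's lemma some finite convex combinations of them, with weights $w_{n,N}$ supported on $N\ge n$, converge strongly. Put $\bar\Phi_n=\sum_Nw_{n,N}\Phi_N$. On a pair with $c^\infty>0$ we have, for large $n$,
$$\Big|\sqrt{c^\infty}\,\bar\Phi_n-\sum_Nw_{n,N}\sqrt{c^N}\Phi_N\Big|\le\sup_{N\ge n}\Big|\sqrt{c^\infty/c^N}-1\Big|\sum_Nw_{n,N}\sqrt{c^N}|\Phi_N| .$$
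The first factor on the right tends to zero almost surely, and the second is bounded in $L^2$. So $\bar\Phi_n$ converges in probability on these pairs. By irreducibility and additivity it converges on all pairs of hubs. The limit $\Phi$ is a cocycle with $\|\Phi\|_{(\infty)}^2\le\alpha$. For large $n$ the combination $\sum_Nw_{n,N}U_i^N(\Phi_N)$ equals $U_i^\infty(\bar\Phi_n)$. Therefore $\EE U_i^\infty(\Phi)=\ell\xi_i$.

\emph{Step 3: $\chi=\Phi-L_\xi$ is a limit of gradients.} This will give $\xi\cdot A^\infty\xi\le\alpha$. The variables $U^\infty_i(\chi)$ are integrable with mean zero. The $L^1$ ergodic theorem along the two axes gives $\EE|\chi(h_\infty(0),h_\infty(z))|=o(|z|)$. The variables $\chi(h_\infty(z),g)$ with $g\in H\cap(\ell z+[0,\ell)^2)$ have finitely many different laws. Hence for every $\delta>0$,
\begin{equation}\label{e:sub}
\sup_{|g|\le2K}\PP\big(g\in H,\ |\chi(h_\infty(0),g)|>\delta K\big)\to0\qquad(K\to\infty).
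\end{equation}

Let $d(g)$ be the distance from $g$ to the complement of $[0,K]^2$, and let $u(g)$ be $\chi(h_\infty(0),g)$ truncated to $[-d(g),d(g)]$. This function does not commute with translations. Let $u_y$ be the same function constructed with origin $y\in\Z^2$, and put $f=K^{-2}\sum_yu_y$. Then $f$ is bounded and commutes with translations.

For a given pair $g,g'$ at most $2K^2$ terms $\nabla u_y(g,g')$ are nonzero. Each is bounded by $|\chi(g,g')|+|g-g'|$. By \eqref{e:sub}, the expected number of $y$ with $g\in y+[0,K]^2$ for which truncation occurs at $g$ or $g'$ is $o(K^2)$. For the other such $y$ we have $\nabla u_y(g,g')=\chi(g,g')$. So $\nabla f(g,g')\to\chi(g,g')$ in probability as $K\to\infty$, and $\|\nabla f-\chi\|_{(\infty)}\to0$ by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{p:main}}
Let $\bP^N$ be the equilibrium law for $\omega^N$ on our product space. Let $\sigma_0<\sigma_1<\cdots$ be the nonnegative midpoint times of U-turns in hubs, and let $Z_0,Z_1,\dots$ be these hubs. Put $\nu(t)=\#\{i:\sigma_i\le t\}$. Given the environment, $\nu(t)$ is a bounded stopping time for the filtration generated by the pairs $(Z_i,\sigma_i)$. Moving the origin from the starting cell to $Z_i$ gives, for $G\ge0$,
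\begin{equation}\label{e:palm}
\bE^N\sum_{i<\nu(t)}G(Z_i,Z_{i+1})=t\rho^N\,\EE_0\sum_gc^N(0,g)G(0,g),\qquad\rho^N=\frac{q\gamma}{4\,\EE a(\omega^N)} .
\end{equation}
A thicket has expected area at most $1/N$, so $\rho^N\to\rho^\infty$. Put $D^N=\rho^NA^N$. By Lemma \ref{l:A}, $D^N\to D^\infty$ and $D^\infty$ is positive definite.

\emph{The martingale.} Let $L(g,g')=g'-g$. Let $\Phi^N$ be the element of least norm in the $\|\cdot\|_{(N)}$-closure of the set of $L+\nabla f$, with $f$ bounded and $\R^2$-valued. It is antisymmetric and orthogonal to all gradients. As $c^N$ is symmetric, this means that $\sum_{g'}c^N(g,g')\Phi^N(g,g')=0$. So, given the environment,
$$M_k=\sum_{i<k}\Phi^N(Z_i,Z_{i+1})$$
is a martingale. Its conditional covariance at $g$ is $\Gamma^N(g)=\sum_{g'}c^N(g,g')\Phi^N(g,g')^{\otimes2}$, and $\EE_0\Gamma^N(0)=A^N$. By \eqref{e:palm}, $\bE^N|M_{\nu(t)}|^2=t\tr D^N$.

Given $\delta>0$, choose a bounded $f$ with $\|L+\nabla f\|_{(\infty)}^2<\tr A^\infty+\delta^2$. Put $\Psi^N=L+\nabla f-\Phi^N$. By orthogonality, \eqref{e:cconv} and Lemma \ref{l:A}, for all large $N$
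\begin{equation}\label{e:psi}
\|\Psi^N\|^2_{(N)}=\|L+\nabla f\|_{(N)}^2-\tr A^N<\delta^2 .
\end{equation}
The fact that one bounded $f$ serves for all large $N$ is the source of the uniformity.

\emph{The error.} We use the forward and backward martingales of Lyons and Zheng \cite{LyZh}. Write $\Psi_i=\Psi^N(Z_i,Z_{i+1})$ and $\beta(g)=\sum_{g'}c^N(g,g')\Psi^N(g,g')$. The variables $\Psi_i-\beta(Z_i)$ are martingale differences. The variables $-\Psi_i-\beta(Z_{i+1})$ are martingale differences for the path reversed on $[0,t]$. Subtracting, we get $2\Psi_i$ plus a telescoping term.

Apply Doob's inequality to the two martingales. Bound the squares of the boundary terms, namely $\beta(Z_i)$ and the last increment, by their sums over $i<\nu(t)$. With \eqref{e:palm} and \eqref{e:psi} this gives
$$\bE^N\max_{k\le\nu(t)}\Big|\sum_{i<k}\Psi_i\Big|^2\le C\delta^2t .$$
By Lemma \ref{l:tail}, the fourth powers of the diameters of the pieces into which the U-turns cut the path, up to time $\sigma_{\nu(t)}$, have expected sum $O(t)$. So $\bE^N\sup_{s\le t}|X_s-Z_{\nu(s)}|^2=O(\sqrt t)$. Since $f$ is bounded and $\delta$ is arbitrary,
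\begin{equation}\label{e:approx}
\lim_{N,t\to\infty}t^{-1}\,\bE^N\sup_{s\le t}|X_s-X_0-M_{\nu(s)}|^2=0 .
\end{equation}
This settles the first term of $\Delta$.

\emph{The variance.} By \eqref{e:cconv} and \eqref{e:psi}, $\sqrt{c^N}\Phi^N\to\sqrt{c^\infty}\Phi^\infty$ in $L^2$. Thus $\Gamma^N(0)\to\Gamma^\infty(0)$ in $L^1$. Also $|\Phi^N|^21_{\{|\Phi^N|>K\}}$ is at most $4|\Psi^N|^2+4|L+\nabla f|^21_{\{|L+\nabla f|>K/2\}}$, so
\begin{equation}\label{e:lind}
\lim_{N,K\to\infty}\big\|\Phi^N1_{\{|\Phi^N|>K\}}\big\|_{(N)}=0 .
\end{equation}

Put $S_t^N=\sum_{i<\nu(t)}\Gamma^N(Z_i)$. By the ergodic theorem $S^\infty_t/t$ converges almost surely and in $L^1$. The limit is a tail function of the cycles, so it depends only on the environment and not on the starting point. It is then translation invariant, hence equal to its mean $D^\infty$.

For fixed $K$ we have $\bE^N|S^N_K-KD^\infty|\to\bE^\infty|S^\infty_K-KD^\infty|$. To see this, use \eqref{e:palm} to replace $\Gamma^N$ by a bounded truncation of $\Gamma^\infty$, and apply Lemma \ref{l:BG}. Finally $\bE^N|S^N_t-tD^\infty|$ is subadditive in $t$, by stationarity. Cutting $[0,t]$ into blocks of a large fixed length $K$, we obtain
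\begin{equation}\label{e:bracket}
\lim_{N,t\to\infty}\bE^N\big|t^{-1}S^N_t-D^\infty\big|=0 .
\end{equation}

\emph{Conclusion.} The martingale central limit theorem \cite[Theorem VIII.3.33]{JaSh} states that an array of square integrable martingales, evaluated at stopping times increasing in $s$, converges to $W_D$ provided that for each $s$ the summed conditional covariances tend to $sD$ and the conditional Lindeberg sums tend to $0$ in probability.

The weights $a(\omega^N)$ converge in probability to $a(\omega^\infty)>0$. So by \eqref{e:palm} and \eqref{e:approx}--\eqref{e:bracket}, every sequence $N,t\to\infty$ has a subsequence along which, for almost every environment, the following holds in $P^{\omega^N}$-probability. The process $M_{\nu(st)}/\sqrt t$ satisfies both hypotheses, first for rational $s$ and then for all $s$ by monotonicity, and its uniform distance to $X^{(t)}$ tends to zero. Hence $\Delta(m^N,t,D^\infty)\to0$.

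The case $N=\infty$ shows that $D^\infty$ depends only on the law $m^\infty$ and not on the choice of hubs. We call it $D(m^\infty)$. For fixed $N$, regard $m^N$ as a family with $b=0$ and the same hubs. This shows that $D^N=D(m^N)$.\qed

\subsection{Proof of Theorem \ref{t1}.ii)}
Suppose $N_1,\dots,N_{j-1}$ are given, and write $D_{j-1}=D(m_{j-1})$. Consider the family \eqref{e:family} with $m^\infty=m_{j-1}$, $b=p_j$ and $q=\sum_{i>j}p_i$. By Proposition \ref{p:main} and Egorov's theorem there is $T_j\ge T_{j-1}+1$, where $T_0=1$, such that outside a set of directions of measure $2^{-j}$, for all $N,t\ge T_j$,
\begin{equation}\label{e:c1}
\Delta(m^N,t,D_{j-1})\le2^{-j},\qquad(1-2^{-j})D_{j-1}\le D(m^N)\le(1+2^{-j})D_{j-1}.
\end{equation}
Only now do we choose $N_j\ge T_j$. By Lemma \ref{l:BG} and \eqref{e:L2}, if $N_j$ is large enough then, whatever the later orders are, outside another set of directions of measure $2^{-j}$,
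\begin{equation}\label{e:c2}
|\Delta(m,t,D')-\Delta(m_{j-1},t,D')|\le2^{-j}\quad\text{for all }D'\text{ and }1\le t\le T_j .
\end{equation}

By the Borel--Cantelli lemma, almost every $\theta$ satisfies \eqref{e:c1} and \eqref{e:c2} for all large $j$. Since $m^{N_j}=m_j$, the matrices $D_j$ then converge to a positive definite matrix $D$. For $T_j\le t\le T_{j+1}$, use \eqref{e:c2} at step $j+1$ and \eqref{e:c1} at step $j$:
$$\Delta(m,t,D_{j-1})\le\Delta(m_j,t,D_{j-1})+2^{-j-1}\le2^{1-j}.$$
Therefore $\Delta(m,t,D)\to0$.\qed

\section{Proof of the existence of non-dense orbits}\label{s:min}
Let $J=(0,1)\times\{0\}$. Let $\N_R$ be the set of configurations in which some admissible path crosses $J$ exactly once and has both ends outside the disc of radius $R$. Equivalently, a two-sided path launched from the flux measure over $J$ has positive probability of containing such a piece around time $0$. Put $\N=\bigcap_R\N_R$.

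\begin{lemma}\label{l:non}
For every family \eqref{e:family}, $\liminf_N\PP_{m^N}(\N)\ge\PP_{m^\infty}(\N)>0$.
\end{lemma}

\begin{proof}
Suppose that all cells of $[-2,2]^2$ are fog. Paths are unbounded, so some admissible path goes from this square to distance $R$ without entering it again. Join it to its own reversal by a zigzag in the square which crosses $J$ once. This proves positivity.

For the first inequality use the construction of Section \ref{ss:good}, declaring bad in addition the finitely many sites for which $\ell z+\Lambda'$ meets $J$. Let $G^N$ be the set of hubs $h_N(z)$ with $z$ in no hole. Call two hubs \emph{joined} if an admissible path from one to the other crosses $J$ exactly once.

If two hubs of $G^N$ are joined in $\omega^N$, then $\omega^N\in\N$. Indeed the sites in no hole form an infinite connected set, and the chains in (c) avoid $J$. Conversely, let $\omega^\infty\in\N$. For large $R$, both halves of the path given by $\N_R$ cross the squares indexed by the rim of the hole of $0$. By (b), after a small perturbation, each half can be redirected there to a hub of $G^\infty$. So two hubs of $G^\infty$ are joined.

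For a fixed pair of hubs, the probability of being joined in $\omega^\infty$ but not in $\omega^N$ tends to zero by \eqref{e:L2}. Membership in $G^N$ converges in probability. There are countably many pairs, so the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}.iii)]
By Lemma \ref{l:non} and \eqref{e:L2}, if $N_j$ is large then outside a set of directions of measure $2^{-j}$,
$$\PP_{m_j}(\N)\ge(1-2^{-j})\,\PP_{m_{j-1}}(\N),\qquad\PP_m(\N_j)\ge\tfrac12\PP_{m_{j-1}}(\N).$$
Hence $\PP_m(\N)>0$ for almost every $\theta$. By ergodicity of the translations, almost surely some translate of $\omega$ belongs to $\N$.

Let $\omega\in\N$ have no fog. Its admissible paths are billiard segments. Let $x$ be a limit, as $R\to\infty$, of the phase points at which they cross $J$. If the orbit of $x$ crossed $J$ at a nonzero time, so would all nearby orbits at almost the same time. This is impossible for large $R$. So the orbit of $x$ crosses $J$ at most once, and it is not dense.
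\end{proof}

\section{Generalizations}\label{s:gen}
1) The trees in the support of $\mu$ need not be squares. We used only that their sides are horizontal and vertical, that they do not disconnect the cell, and that the expected number of corners is finite. So Theorem \ref{t1} holds for disjoint rectangles, and for disjoint simply connected VH-trees in the sense of \cite{MT1}.

2) The proof gives no upper bound on the orders $N_j$. Every cell contains finitely many trees, and the thickets add at most $4p$ to the expected perimeter per cell, but we do not obtain a finite expected number of trees. It would be very interesting to decide whether i) and ii) hold with no thickets at all, when $\mu$ is the uniform law of one square.

\appendix
\section{The Boltzmann--Grad limit among fixed trees}\label{s:app}
We prove Lemma \ref{l:BG}. The computation is Gallavotti's \cite{Ga}, and the use of two particles to control a fixed configuration goes back to \cite{BBS}. We must first check that the fixed trees do not send the particle back to the place of a flip.

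\begin{lemma}\label{l:once}
Let $\theta$ be regular for $\omega$. For $Q^\omega\otimes Q^\omega$-almost every pair of paths, a point where a flip occurs is visited at no other time by either path.
\end{lemma}

\begin{proof}
First, almost no path runs twice along a segment. A single billiard orbit cannot do so in the same direction, since it would be periodic, contrary to \eqref{e:keane}. It cannot do so in opposite directions, since halfway between the two passages its velocity would be reversed, which no reflection does.

Now condition on the path up to a rational time. Let $\Pi$ be this past together with its continuation without flips. The time of the next flip has a density. As this time varies, the new phase point moves transversally to its velocity. Only countably many billiard orbits share a segment with $\Pi$, so almost surely the new orbit is not one of them. Every flip is the first after some rational time, and the claim follows. Likewise the two paths share no segment, because at rational times the phase point of one has a density given the other.

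So the continuation without flips meets its own past, and the other path, at only countably many times. Almost surely the next flip occurs at none of them. This excludes earlier visits to a flip point, and time reversal excludes later ones.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:BG}]
Describe a pair of paths in $\omega$ by the starting points and by the times and kinds of the flips. Let $T_z$ be the total time spent in the cell $z$. In the density of this law, the cells of $S$ contribute a factor $\cos\theta$ for each horizontal flip, a factor $\sin\theta$ for each vertical flip, and the factor
$$\exp\Big(-(\cos\theta+\sin\theta)\sum_{z\in S}T_z\Big).$$

Fix a pair satisfying Lemma \ref{l:once}, with no flip on the grid. Let $n_z\ge N$ be the order of the thicket in the cell $z$. At each flip in $z\in S$ place a square of side $1/n_z$ which produces the same reflection. For large $N$, however these squares are slid along their reflecting sides, they are disjoint, lie inside their cells, and touch the paths only at their own flip points. Suppose they belong to the Poisson processes, and that no other Poisson square meets them or the paths. Then they are not discarded, and the pair of paths is realized in $\omega'$.

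We compute the density of this event by the Mecke formula. The centers which produce a given reflection during a time $dt$ fill an area $n_z^{-1}\cos\theta\,dt$ or $n_z^{-1}\sin\theta\,dt$. Multiplying by the intensity $n_z$ gives the flip rates. The centers forbidden in the cell $z$ fill an area at most
$$(\cos\theta+\sin\theta)T_z/n_z+O(n_z^{-2}),$$
with a constant depending on the pair, and only finitely many cells are involved. So the lower limit of the probability that these regions are empty is at least the exponential factor above. Flips outside $S$ have the same weight in both models, and the starting density in $\omega'$ is at least that in $\omega$.

Thus the averaged law in $\omega'$ dominates a measure whose density with respect to the law in $\omega$ has lower limit at least $1$ almost everywhere. Both laws are probability measures, so Fatou's lemma gives convergence in total variation. The argument applies to any choice of orders $n_z\ge N$, which gives the uniformity.
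\end{proof}

\end{document}
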